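\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\sP}{\mathsf P}
\newcommand{\sC}{\mathsf C}
\newcommand{\bff}{\mathbf f}

\title{Particle-in-cell methods conserving charge, energy and momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Since the 1970s, particle-in-cell schemes with compactly supported shape functions have been designed to conserve either energy or momentum. Using discrete multipliers, we settle whether one such scheme can conserve both for the relativistic Vlasov--Maxwell system in three dimensions. We construct two consistent schemes on the Yee grid which satisfy Gauss' law and exact local conservation laws for energy and momentum. The first is explicit up to one scalar equation per cluster of nearby particles, and requires each cluster to be warm. The second is implicit and applies to cold plasmas, provided that every cell is sufficiently filled. For as long as they are defined, both obey a nonlinear bound for drifting plasmas which excludes grid heating and the numerical Cherenkov instability. Conversely, some condition of this kind is necessary. No consistent local scheme which is regular at a cold bunch in vacuum conserves both quantities, whatever its force law and its local definitions of energy and momentum.
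\end{abstract}

\section{Introduction}
Particle-in-cell (PIC) methods simulate a collisionless plasma by moving particles through continuous space while storing the electromagnetic field on a grid \cite{BL,HE}. They owe their efficiency to locality, since each particle exchanges data with a bounded number of grid points. The Vlasov--Maxwell system conserves charge, energy and momentum. The best known artifacts of PIC methods, grid heating and the numerical Cherenkov instability \cite{God}, occur in schemes which give up one of these laws.

Since the work of Lewis \cite{Lew} and Langdon \cite{Lan}, local PIC schemes have formed a momentum-conserving family and an energy-conserving family. Brackbill \cite{Bra} examined, for one-dimensional electrostatic models, why schemes have one property but not the other. Exact conservation of energy has since been obtained with implicit \cite{CCB}, semi-implicit \cite{Lap} and explicit \cite{Gon,RH} time stepping. It has been combined with Gauss' law in \cite{CCB,CT} and recently in \cite{CCG,KT}. In the finite element framework of \cite{CKS}, momentum is conserved by a variant which gives up the Hamiltonian structure.

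As far as we know, the methods which conserve both quantities abandon either locality or particles. Fourier particle methods \cite{ES,CAKS} couple every particle to every field mode. The correction of \cite{SHP} for mesh-based molecular dynamics distributes the net force over all particles. The scheme of \cite{SOS} uses a grid in phase space. It is commonly held that a local PIC scheme must choose, because the grid breaks translation invariance. That argument concerns variational schemes. It does not cover velocity-dependent corrections, corrected positions, or other definitions of the discrete energy and momentum.

We approach the question with the multiplier method of Wan, Bihlo and Nave \cite{WBN}. In that method the change of a conserved quantity over one step is written exactly, using divided differences, as a multiplier matrix applied to the increments. Some components of the scheme are then found by inverting a minor of this matrix. For PIC methods we find two local minors. One belongs to the momenta of a cluster of particles and is invertible when their velocities differ. The other belongs to the positions of the particles in a cell and is invertible when they are spread out. Each gives a scheme which conserves charge, energy and momentum locally. Both minors degenerate for a cold bunch in vacuum, and we prove that there no regular local scheme exists.

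Several ingredients have a history. Rescaling velocities about their mean is the usual thermostat of molecular dynamics, and \cite{Gon,RH} correct individual velocities to restore energy alone. Chen and T\'oth \cite{CT} correct positions to restore Gauss' law, by a global solve and without conserving momentum. Minimal norm solutions of the multiplier equations were introduced in \cite{SW}. Testing a conservation law on a resonant set goes back to Zakharov and Schulman \cite{ZS}.

Section~\ref{sec:not} fixes notation. Section~\ref{sec:mult} derives the discrete multipliers and sufficient conditions for conservation. The two schemes are constructed in Section~\ref{sec:con}, and the nonexistence theorem is proved in Section~\ref{sec:no}. Section~\ref{sec:ex} gives examples, including drifting plasmas, and Section~\ref{sec:end} states what remains open.

\section{Notations and conventions}\label{sec:not}
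The speed of light and the permittivity are $1$, and space is the periodic box $(\mathbb R/Lh\mathbb Z)^3$ with $L$ large. Particle $p$ has mass $m_p>0$, charge $q_p$, position $x_p$ and momentum $m_pu_p$, and $\sum_pq_p=0$. With $\gamma(u)=\sqrt{1+|u|^2}$, $\gamma_p=\gamma(u_p)$ and $v_p=u_p/\gamma_p$, the equations to be approximated are
\[
\dot x_p=v_p,\quad m_p\dot u_p=q_p(E+v_p\times B),\quad
\partial_tE=\curl B-J,\quad \partial_tB=-\curl E,
\]
together with the Gauss laws
\begin{equation}\label{gauss}
\dv E=\rho,\qquad \dv B=0 .
\end{equation}

Throughout, $(a,b,c)$ is a cyclic permutation of $(1,2,3)$ and $e_a$ is a standard basis vector. On the Yee grid, $\rho$ lives at the nodes $n\in h\mathbb Z^3$, the components $E_a,J_a$ at the edges $n+\frac h2e_a$, and $B_a$ at the faces $n+\frac h2(e_b+e_c)$. Set
\[
\delta_ag=\frac{g(\cdot+\frac h2e_a)-g(\cdot-\frac h2e_a)}h,\qquad
\mu_ag=\frac{g(\cdot+\frac h2e_a)+g(\cdot-\frac h2e_a)}2,\qquad
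\ip fg=h^3\sum fg .
\]
These operators commute, $\delta_a$ is skew and $\mu_a$ is symmetric. On grid functions, $\curl$ and $\dv$ are formed with the $\delta_a$. A prime denotes the value after one step of size $\tau$, and $\bar g=(g+g')/2$, $D_tg=(g'-g)/\tau$.

Let $\sigma_1,\sigma_2$ be the centered linear and quadratic B-splines. Define $S(y)=h^{-3}\prod_a\sigma_2(y_a/h)$, and let $S_a$ be the same product with $\sigma_1$ in the $a$-th factor, so that $\partial_aS=\delta_aS_a$. The weights $h^3S(\cdot-x)$ on nodes and $h^3S_a(\cdot-x)$ on edges are nonnegative, sum to $1$ and have centroid $x$. We write $S_p=S(\cdot-x_p)$ and $\rho=\sum_pq_pS_p$.

\section{Discrete multipliers for the Vlasov--Maxwell system}\label{sec:mult}
\subsection{Conserved quantities and their divided differences}
The discrete energy and momentum are
\[
\cH=\sum_pm_p\gamma_p+\cH_f,\qquad \cH_f=\tfrac12\|E\|^2+\tfrac12\|B\|^2,\qquad
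\cP=\sum_pm_pu_p+\sP(E,B),
\]
where $\sP_a(E,B)=\ip{E_b}{\mu_aB_c}-\ip{E_c}{\mu_aB_b}$. With leapfrog time stepping we use the customary Yee energy $\cH^\tau=\cH-\frac{\tau^2}8\|\curl E\|^2$. The divided differences of $\gamma_p$ and $S_p$ are expressed through
\[
v_p^\tau=\frac{u_p+u_p'}{\gamma_p+\gamma_p'},\qquad
W_{p,a}=\int_0^1S_a\big(\cdot-x_p-t(x_p'-x_p)\big)\,dt .
\]
The $W_{p,a}$ are weights of the type used for charge-conserving deposition \cite{VB}. Note that $|v_p^\tau|<1$, and that $v_p^\tau$ is $1$-Lipschitz in $u_p'$.

\begin{lemma}\label{lem:id}
For arbitrary old and new values,
\begin{gather}
D_t\gamma_p=v_p^\tau\cdot D_tu_p,\qquad
D_tS_p+\sum_a\delta_a(W_{p,a}D_tx_{p,a})=0,\label{dd}\\
\sP_a(E,\curl E)=\ip{\dv E}{\mu_aE_a},\qquad
\sP_a(\curl B,B)=-\ip{\dv B}{\mu_aB_a}.\label{stress}
\end{gather}
\end{lemma}
\begin{proof}
The first identity is $\gamma_p'^2-\gamma_p^2=|u_p'|^2-|u_p|^2$. The second follows by integrating $\partial_aS=\delta_aS_a$ along the segment from $x_p$ to $x_p'$. Since $\mu_a\delta_a$ is skew,
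\[
\sP_a(E,\curl E)=\ip{E_b}{\mu_a(\delta_aE_b-\delta_bE_a)}-\ip{E_c}{\mu_a(\delta_cE_a-\delta_aE_c)}
=\ip{\delta_bE_b+\delta_cE_c}{\mu_aE_a}.
\]
Adding $\ip{\delta_aE_a}{\mu_aE_a}=0$ gives the third identity. The fourth is the same computation with the opposite sign.
\end{proof}

\subsection{Sufficient conditions for conservative schemes}
The density of $\cH$, $\cH^\tau$ or $\cP_a$ is the nodal function obtained by spreading each particle term with $S_p$ and assigning each field term to a fixed adjacent node.

\begin{definition}
A step is \emph{locally conservative} if it preserves \eqref{gauss}, and if the density $\psi$ of the energy and of each momentum component satisfies $D_t\psi+\dv\Phi=0$. Here the flux $\Phi$ at an edge must be determined by the old and new data within distance $O(h)$.
\end{definition}

Regard each particle as attached to its nearest node. A \emph{transfer} moves an amount, determined by nearby data, between two nodes at distance $O(h)$. It changes a density by the divergence of a flux carried by a lattice path joining the two nodes. We say that an identity between two sums \emph{holds locally} if transfers convert the terms of one side into those of the other. Summation by parts consists of transfers. So does collecting or spreading an amount with the weights $S_p$ or $W_{p,a}$, provided that $x_p'-x_p=O(h)$. In particular, \eqref{stress} holds locally.

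We advance the fields by
\begin{equation}\label{maxwell}
D_tE=\curl B^\circ-J,\qquad D_tB=-\curl\bar E,
\end{equation}
with one of the following two choices. The quantity $\mathcal E_a$ is the total electric force.
\[
\begin{array}{lll}
\text{Leapfrog:}& B^\circ=B-\frac\tau2\curl E, & \mathcal E_a=\frac12\ip\rho{\mu_aE_a}+\frac12\ip{\rho'}{\mu_aE_a'},\\[3pt]
\text{Midpoint:}& B^\circ=\bar B, & \mathcal E_a=\ip{\bar\rho}{\mu_a\bar E_a}.
\end{array}
\]

\begin{theorem}[Multiplier conditions]\label{thm:suff}
Assume \eqref{gauss} at the old time, \eqref{maxwell}, and
\begin{subequations}\label{cond}
\begin{align}
\sum_pq_pW_{p,a}D_tx_{p,a}&=J_a\quad\text{on every edge},\label{c1}\\
\sum_pm_pD_tu_p&=\mathcal E+\sP(J,B^\circ),\label{c2}\\
\sum_pm_pv_p^\tau\cdot D_tu_p&=\ip J{\bar E}.\label{c3}
\end{align}
\end{subequations}
Then the step preserves \eqref{gauss}, $\cP$, and the energy $\cH^\tau$ (leapfrog) or $\cH$ (midpoint). If $x_p'-x_p=O(h)$ and \eqref{c2}, \eqref{c3} hold locally, the step is locally conservative.
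\end{theorem}
\begin{proof}
By \eqref{dd} and \eqref{c1}, $D_t\rho+\dv J=0$. Since $\dv\curl=0$, \eqref{gauss} is preserved.

For the midpoint rule, $D_t\cH_f=\ip{\bar E}{D_tE}+\ip{\bar B}{D_tB}=-\ip J{\bar E}$. Also, by \eqref{stress} and \eqref{gauss},
\[
D_t\sP(E,B)=\sP(D_tE,\bar B)+\sP(\bar E,D_tB)=-\sP(J,B^\circ)-\mathcal E .
\]
For leapfrog, $B=B^\circ+\frac\tau2\curl E$ and $B'=B^\circ-\frac\tau2\curl E'$. Hence $\|B\|^2-\frac{\tau^2}4\|\curl E\|^2$ equals $\ip{B^\circ}{B^\circ+\tau\curl E}$ at the old time and $\ip{B^\circ}{B^\circ-\tau\curl E'}$ at the new time. So $D_t$ of the field part of $\cH^\tau$ is
\[
\ip{\bar E}{\curl B^\circ-J}-\ip{B^\circ}{\curl\bar E}=-\ip J{\bar E}.
\]
Telescoping through $(E,B^\circ)$ and $(E',B^\circ)$ gives
\[
D_t\sP(E,B)=-\tfrac12\sP(E,\curl E)+\sP(\curl B^\circ-J,B^\circ)-\tfrac12\sP(E',\curl E')=-\sP(J,B^\circ)-\mathcal E .
\]
In both cases \eqref{dd}, \eqref{c2} and \eqref{c3} show that the particles gain what the fields lose. Every step of this proof is a pointwise identity or a sum of transfers, which gives the last assertion.
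\end{proof}

\section{Construction of conservative schemes}\label{sec:con}
Conditions \eqref{cond} are the multiplier equations of \cite{WBN} for our problem. We solve them locally in two ways, first for the momenta and then for the positions. The old state is always assumed to satisfy \eqref{gauss}.

\subsection{An explicit scheme for warm plasmas}
Partition the particles into clusters $Q$ of diameter $O(h)$, for instance by cells. The partition may change at each step. The columns of \eqref{c2}--\eqref{c3} belonging to a cluster have rank four exactly when its $v_p^\tau$ are not all equal. Write $M_Q=\sum_Qm_p$, and let a subscript $Q$ on $u$ denote the mass-weighted mean.

Choose drift velocities $v_p^\circ$ from nearby old data, with $|v_p^\circ|\le1$. The half-step velocity of the Boris pusher is a natural choice. With $\tau\le h$, \emph{Scheme W} proceeds as follows.
\begin{enumerate}
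\item Set $x_p'=x_p+\tau v_p^\circ$, $J_{p,a}=q_pv^\circ_{p,a}W_{p,a}$ and $J=\sum_pJ_p$. Advance the fields by leapfrog.
\item Compute the force and the power
\[
F_{p,a}=\tfrac12q_p\big(\ip{S_p}{\mu_aE_a}+\ip{S_p'}{\mu_aE_a'}\big)+\sP_a(J_p,B^\circ),\qquad \Pi_p=\ip{J_p}{\bar E},
\]
and put $u_p^*=u_p+\tau F_p/m_p$ and $K_Q=\sum_Q(m_p\gamma_p+\tau\Pi_p)$.
\item In each cluster set $u_p'=u_Q^*+\lambda(u_p^*-u_Q^*)$, where $\lambda\ge0$ solves
\begin{equation}\label{root}
K(\lambda):=\sum_Qm_p\,\gamma\big(u_Q^*+\lambda(u_p^*-u_Q^*)\big)=K_Q .
\end{equation}
\end{enumerate}
Define the thermal energy per unit mass and the largest rate of change in a cluster by
\[
T_Q=\frac1{M_Q}\sum_Qm_p\gamma_p-\gamma(u_Q),\qquad Y_Q=\max_{p\in Q}\frac{\max(|F_p|,|\Pi_p|)}{m_p}.
\]

\begin{theorem}[Warm clusters]\label{thm:W}
Suppose that the $u_p^*$ in a cluster are not all equal. Then \eqref{root} has a solution $\lambda\ge0$, necessarily unique, if and only if $K_Q\ge M_Q\gamma(u_Q^*)$. If this inequality fails, no choice of new momenta gives the cluster momentum $M_Qu_Q^*$ and energy $K_Q$. Both the supposition and the inequality hold when $T_Q>2\tau Y_Q$, and then
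\begin{equation}\label{lam}
|\lambda-1|\le\frac{|K_Q-K(1)|}{M_Q(T_Q-2\tau Y_Q)}.
\end{equation}
Whenever \eqref{root} is solved in every cluster, Scheme W is locally conservative.
\end{theorem}
\begin{proof}
The function $K$ is strictly convex and tends to infinity. Also $K'(0)=0$ and $K(0)=M_Q\gamma(u_Q^*)$. This proves the first claim, and the second is Jensen's inequality. Since $\gamma$ is $1$-Lipschitz, both $K(1)-K(0)$ and $K_Q-K(0)$ are at least $M_Q(T_Q-2\tau Y_Q)$. Convexity gives $|K(\lambda)-K(1)|\ge|\lambda-1|\,(K(1)-K(0))$ for $\lambda\ge0$, and \eqref{lam} follows.

Condition \eqref{c1} holds by step 1. By step 3 and \eqref{dd},
\[
\sum_Qm_pD_tu_p=\sum_QF_p,\qquad \sum_Qm_pv_p^\tau\cdot D_tu_p=\sum_Q\Pi_p .
\]
By step 2, $\sum_pF_p=\mathcal E+\sP(J,B^\circ)$ and $\sum_p\Pi_p=\ip J{\bar E}$. All these identities hold locally, so Theorem~\ref{thm:suff} applies.
\end{proof}

\subsection{An implicit scheme for dense plasmas}
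We now satisfy \eqref{c2} and \eqref{c3} first, by using one shape for both force and current. Advance the fields by the midpoint rule, and define at the nodes
\[
\tilde E_a=\mu_a\bar E_a,\qquad \tilde B_a=\mu_b\mu_c\bar B_a,\qquad j=\sum_pq_pv_p^\tau\bar S_p .
\]
\emph{Scheme D} consists of \eqref{maxwell} and
\begin{equation}\label{schemeD}
J_a=\mu_aj_a,\qquad
m_pD_tu_p=q_p\big(\ip{\bar S_p}{\tilde E}+v_p^\tau\times\ip{\bar S_p}{\tilde B}\big),\qquad
D_tx_p=v_p^\tau+\xi_p ,
\end{equation}
where $\xi_p$ is to be found from \eqref{c1}. The residual it must remove is
\[
R_a=J_a-\sum_pq_pv^\tau_{p,a}W_{p,a}.
\]

The \emph{core} $Q_n$ of a node $n$ is the set of particles with $|x_p-n|_\infty\le h/4$ at the old time. If such a particle moves by at most $h/4$, its path stays in the cube $|x-n|_\infty\le h/2$. Exactly $18$ of the functions $S_a(e-\cdot)$, with $e$ an edge in direction $a$, are not identically zero on this cube. They form a basis of the polynomials of degree at most $1$ in $x_a$ and at most $2$ in each of $x_b,x_c$. Let $\mathbf w_{p,a}\in\mathbb R^{18}$ list the corresponding values of $h^3W_{p,a}$, and let $\mathbf 1_e$ be the unit vector belonging to the edge $e=n+\frac h2e_a$. For $p\in Q_n$, define
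\begin{equation}\label{xi}
\xi_{p,a}=\sgn(q_p)\,R_a(e)\,\mathbf w_{p,a}^TG_{n,a}^{-1}\mathbf 1_e,\qquad
G_{n,a}=h^{-3}\sum_{p\in Q_n}|q_p|\,\mathbf w_{p,a}\mathbf w_{p,a}^T .
\end{equation}
For particles in no core, set $\xi_p=0$.

Let $\alpha=\max_p|q_p|/m_p$. Let $N_*$ be the largest value of $h^{-3}\sum|q_p|$, summed over the particles in a cube of side $h$, and put $E_*=\|(E,B)\|_\infty+hN_*$. For the state $z=(x,u,E,B)$ we use the norm
\[
\|z'-z\|=\max\Big\{\max_p\frac{|x_p'-x_p|}h,\ \max_p|u_p'-u_p|,\ \frac{\|(E'-E,B'-B)\|_\infty}{E_*}\Big\}.
\]

\begin{theorem}[Dense cells]\label{thm:D}
For every $\theta>0$ there are $\varepsilon,c>0$, depending only on $\theta$, with the following property. Suppose that $\tau(h^{-1}+\alpha E_*)\le c$ and that
\begin{equation}\label{rank}
G_{n,a}\big|_{x'=x}\ge\theta N_*\,\mathrm{Id}\qquad\text{for all }n,a .
\end{equation}
Then Scheme D has a unique solution with $\|z'-z\|\le\varepsilon$, and this step is locally conservative.
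\end{theorem}
\begin{proof}
Take $\varepsilon\le1/4$. On the ball $\|z'-z\|\le\varepsilon$, the numbers $h^3\bar S_p$ and $h^3W_{p,a}$ lie in $[0,1]$. They vanish outside a distance $O(h)$ from $x_p$ and are Lipschitz in $z'$ with an absolute constant. Hence $j$, $R_a$ and $G_{n,a}$ are bounded and Lipschitz with constant $CN_*$. Choose $\varepsilon$ so that $G_{n,a}\ge\frac12\theta N_*\mathrm{Id}$ on the ball. Then $\xi_p$ is bounded and Lipschitz with a constant $C(\theta)$.

Write the scheme as $z'=z+\tau\mathcal G(z')$. In the given norm, the position, momentum and field components of $\mathcal G$ are bounded and Lipschitz with constants
\[
C(\theta)/h,\qquad C\alpha E_*,\qquad C/h+CN_*/E_*\le2C/h .
\]
For small $c$, the right side is therefore a contraction of the ball.

At the solution, \eqref{xi} shows that $\sum_{p\in Q_n}q_p\xi_{p,a}W_{p,a}$ equals $R_a(e)$ at $e=n+\frac h2e_a$ and vanishes at all other edges. Summing over $n$ gives $\sum_pq_p\xi_{p,a}W_{p,a}=R_a$, which is \eqref{c1}. By \eqref{schemeD} and the symmetry of the $\mu_a$,
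\begin{align*}
\sum_pm_pD_tu_{p,a}&=\ip{\bar\rho}{\tilde E_a}+\ip{j_b}{\tilde B_c}-\ip{j_c}{\tilde B_b}=\mathcal E_a+\sP_a(J,\bar B),\\
\sum_pm_pv_p^\tau\cdot D_tu_p&=\ip j{\tilde E}=\ip J{\bar E}.
\end{align*}
These identities hold locally, so Theorem~\ref{thm:suff} applies.
\end{proof}

\begin{remark}
Condition \eqref{rank} does not involve the velocities. It holds for some $\theta$ as soon as every core contains $18$ charged particles in general position.
\end{remark}

\subsection{Consistency}
Consider a smooth solution of the Vlasov--Maxwell system with current $J^{\rm ex}$, and let the particles follow its characteristics with bounded momenta. The particle noise $\eta$ is the maximum of
\[
\Big|\sum_pq_pv_p(t)\,\chi(y-x_p(t))-\int\chi(y-x)J^{\rm ex}(t,x)\,dx\Big|
\]
over the times $t$ in the step, all $y$, and $\chi\in\{S,S_1,S_2,S_3\}$. This sampling error is present in the current of every PIC scheme.

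\begin{theorem}[Consistency]\label{thm:cons}
Let $\tau\le h$ be small and let $\alpha,N_*$ be bounded. For Scheme W, assume $T_Q\ge\theta>0$ and $v_p^\circ=v_p+O(\tau)$. For Scheme D, assume the hypotheses of Theorem~\ref{thm:D}, with $N_*$ bounded below. Then the exact solution satisfies the equations for $D_tx_p$, $D_tu_p$, $D_tE$ and $D_tB$ up to $O(\tau+h^2+\eta)$.
\end{theorem}
\begin{proof}
During the step, $v_p^\tau$ and $v_p^\circ$ differ from $v_p(t)$ by $O(\tau)$, and the chord differs from the trajectory by $O(\tau^2)$. The function $h^3S_a$ is Lipschitz with constant $C/h$. So each of $\sum q_pv^\circ_{p,a}W_{p,a}$, $\sum q_pv^\tau_{p,a}W_{p,a}$ and $\mu_aj_a$ is, up to $O(N_*(\tau+\tau^2/h))$, an average of the particle sums in the definition of $\eta$. Each therefore equals $J_a^{\rm ex}+O(\tau+h^2+\eta)$. This proves the claim for the field equations. It also bounds $R_a$, and hence $\xi_p$, by $O(\tau+h^2+\eta)$.

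Every field value gathered by a particle is an average with nonnegative weights, support of diameter $O(h)$ and centroid $x_p+O(\tau)$. It thus equals the exact field at $x_p$ up to $O(\tau+h^2)$. This completes the proof for Scheme D. For Scheme W it gives
\[
F_p=q_p(E+v_p\times B)(x_p)+O(|q_p|(\tau+h^2)),\qquad \Pi_p-v_p\cdot F_p=O(|q_p|(\tau+h^2)).
\]
Since $m_p(\gamma(u_p^*)-\gamma_p)=\tau v_p\cdot F_p+O(m_p\tau^2)$, we obtain $K_Q-K(1)=O(M_Q\tau(\tau+h^2))$. By \eqref{lam}, $(u_p'-u_p^*)/\tau=O(\tau+h^2)$.
\end{proof}

\section{Nonexistence of regular schemes at a cold bunch}\label{sec:no}
Scheme W needs temperature and Scheme D needs the absence of vacuum. We now show that no local scheme is regular where both are missing. The schemes in this section need not use the Yee grid or the formulas above.

\subsection{Local schemes}
Set $h=1$, fix $\tau>0$, and collect the six field components of a cell in $\mathbf F(n)\in\mathbb R^6$. Any staggering in space or time is allowed. A \emph{stencil operator} is a convolution $A$ with finitely many real matrix coefficients, independent of $L$. Its symbol, defined by $A(ae^{ik\cdot n})=A(k)ae^{ik\cdot n}$, is a trigonometric polynomial. The symbol of Maxwell's equations is $\mathsf M(k)(E,B)=(ik\times B,-ik\times E)$.

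Fix a bunch of finitely many particles with total charge $q\ne0$. Add a copy with opposite charges, shifted by $\ell e_1$, where $\ell$ is a positive integer. One electron and one positron is the simplest case. Multiply all masses and charges by a weight $w$. The \emph{cold state} $(x,v)$ is obtained by translating these particles by $x$ and giving all of them the velocity $v$. Write $\pi_0(u)=\gamma(u)$, $\pi_1(u)=u_1$ and $\pi_2(u)=u_2$.

\begin{definition}\label{def:reg}
Consider a one-step scheme with a discrete energy $\psi_0$ and discrete momentum components $\psi_1,\psi_2$. It is \emph{local, consistent and regular at the bunch} if there exist
\begin{itemize}
\item stencil operators $A_0,A_1,\sC,I_0,I_1,I_2$, with $A_1$ invertible and each $I_\nu$ symmetric, and
\item for each $|v|\le3/4$, continuous functions $\mathsf j_+,\varrho,g_0,g_1,g_2$ on $\mathbb R^3$, bounded and compactly supported uniformly in $v$,
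\end{itemize}
such that the following hold for all large $L$ and all $x$.
\begin{enumerate}
\item[(R1)] The set $\mathcal A_x=\{\bff:\sC\bff=\varrho(\cdot-x)\}$ is nonempty. For $\bff\in\mathcal A_x$ and $w\to0$, one step from the cold state $(x,v)$ with $\mathbf F=w\bff$ gives
\[
x_p'=x_p+\tau v+o(1),\qquad u_p'=u_p+O(w),\qquad \mathbf F'=w\bff'+o(w),
\]
where $\bff'\in\mathcal A_{x+\tau v}$ and
\[
A_1\bff'=A_0\bff+\mathsf j(\cdot-x),\qquad \mathsf j=\mathsf j_+-\mathsf j_+(\cdot-\ell e_1).
\]
\item[(R2)] As $w\to0$, $\mathbf F/w\to\bff$ and the particles tend to the cold state $(x,v)$,
\[
\psi_\nu=w\sum_pm_p\pi_\nu(u_p)+w^2\Big(\tfrac12\ip\bff{I_\nu\bff}+\ip{g_\nu(\cdot-x)}\bff+c_\nu(x,v)+o(1)\Big).
\]
\item[(R3)] $e^{-i\tau\omega}A_1(k)-A_0(k)=-\tau(i\omega+\mathsf M(k))+O(|\omega|^2+|k|^2)$ and $\int\mathsf j_+=-\tau q\,(v,0)$. Moreover $I_0(0)=\mathrm{Id}$, and $\sC(k)$ has full row rank for generic $k$.
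\end{enumerate}
\end{definition}

The operator $\sC$ encodes the Gauss laws, and has no rows if the scheme does not enforce them. Condition (R1) says that light particles in a weak field move almost freely and deposit their current nearby. It places no other restriction on the force, which may be implicit, nonlinear or velocity dependent. Condition (R2) allows any local quadratic field momentum, as well as local interaction and self-energy terms. The usual explicit and implicit schemes for $(E,B)$ with continuous compactly supported shapes satisfy the definition.

\begin{theorem}[Nonexistence]\label{thm:no}
No scheme which is local, consistent and regular at the bunch conserves all of $\psi_0,\psi_1,\psi_2$.
\end{theorem}

\subsection{The field of a moving bunch}
From now on $v=(v_1,v_2,0)\neq0$, and $\hat g(k)=\int g(y)e^{-ik\cdot y}dy$. Put $I=I_0-v_1I_1-v_2I_2$ and $g=g_0-v_1g_1-v_2g_2$. Thus $I$ is the multiplier of the field part of $\psi_0-v_1\psi_1-v_2\psi_2$. Define
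\[
r(k,\omega)=\det\big(e^{-i\tau\omega}A_1(k)-A_0(k)\big),\qquad
\cD(k,v)=\det\begin{pmatrix}I(k)&\sC(-k)^T\\ \sC(k)&0\end{pmatrix},
\]
and
\[
f(k,v)=\big(\zeta A_1(k)-A_0(k)\big)^{-1}\hat{\mathsf j}_+(k),\qquad \zeta=e^{-i\tau k\cdot v}.
\]
The function $f$ describes the discrete field which travels with the bunch. It is meromorphic in $k\in\mathbb C^3$, with poles only where $r(k,k\cdot v)=0$. By (R3), this determinant is not identically zero.

\begin{lemma}\label{lem:entire}
If $\psi_0,\psi_1,\psi_2$ are conserved, then $(1-e^{-i\ell k_1})\,\cD(k,v)\,f(k,v)$ is an entire function of $k$.
\end{lemma}
\begin{proof}
The function $\gamma(u)-v\cdot u$ is stationary at the momentum corresponding to $v$. By (R1), the particle sum in $\psi_0-v_1\psi_1-v_2\psi_2$ therefore changes by only $O(w^3)$. Divide the conservation law by $w^2$ and let $w\to0$. With $x'=x+\tau v$, the expression $\frac12\ip\bff{I\bff}+\ip{g(\cdot-x)}\bff+c(x,v)$ takes the same value at $(x,\bff)$ and $(x',\bff')$, for all $\bff\in\mathcal A_x$. Here $c=c_0-v_1c_1-v_2c_2$.

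Let $U=A_1^{-1}A_0$, which maps $\ker\sC$ into itself by (R1). Differentiating in a direction $\mathbf a\in\ker\sC$ gives
\begin{equation}\label{lin}
\ip{U\mathbf a}{I\bff'+g(\cdot-x')}=\ip{\mathbf a}{I\bff+g(\cdot-x)},
\end{equation}
and this extends to complex $\mathbf a$ by linearity.

Take $k\in2\pi\mathbb Q^3\setminus\pi\mathbb Z^3$ such that $\sC(k)$ has full row rank and $r(k,k\cdot v)\ne0$. Such $k$ are dense in $\mathbb R^3$. Choose a large $L$ for which $k$ is a wave vector of the box. Write
\[
\sum_n\bff(n)e^{-ik\cdot n}=e^{-ik\cdot x}\phi,\qquad \sum_n\bff'(n)e^{-ik\cdot n}=e^{-ik\cdot x'}\phi' .
\]
Set $\varrho_x=\sum_{n\in\mathbb Z^3}\varrho(n-x)e^{-ik\cdot(n-x)}$, and define $\mathsf j_x,g_x$ in the same way. These are periodic in $x$, with means $\hat\varrho(k),\hat{\mathsf j}(k),\hat g(k)$. Every $\phi$ with $\sC(k)\phi=\varrho_x$ arises from some $\bff\in\mathcal A_x$.

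Use (R1), and \eqref{lin} with $\mathbf a$ the complex conjugate of $ae^{ik\cdot n}$, where $a\in\ker\sC(k)$. With all symbols evaluated at $k$, this gives
\begin{equation}\label{three}
\zeta A_1\phi'=A_0\phi+\mathsf j_x,\qquad \sC\phi'=\varrho_{x'},\qquad
(\zeta^{-1}Ua)^*(I\phi'+g_{x'})=a^*(I\phi+g_x).
\end{equation}
Given $\phi_0$ with $\sC\phi_0=\hat\varrho$, choose $\phi=\phi_0+\sC^+(\varrho_x-\hat\varrho)$, where $\sC^+$ is a right inverse of $\sC$. Averaging over $x\in[0,1]^3$ shows that \eqref{three} also holds with $\phi=\phi_0$ and with $\hat{\mathsf j},\hat\varrho,\hat g$ in place of the periodic functions.

Thus the affine map $\phi\mapsto(\zeta A_1)^{-1}(A_0\phi+\hat{\mathsf j})$ preserves the affine space $\{\sC\phi=\hat\varrho\}$. Its linear part $\zeta^{-1}U$ does not have the eigenvalue $1$. Its unique fixed point $\phi_*=(1-e^{-i\ell k_1})f$ therefore lies in that space. The last relation in \eqref{three} becomes
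\[
(\zeta^{-1}Ua-a)^*(I\phi_*+\hat g)=0\qquad\text{for all }a\in\ker\sC(k).
\]
Since $\zeta^{-1}U-\mathrm{Id}$ is a bijection of $\ker\sC(k)$, the vector $I\phi_*+\hat g$ lies in the range of $\sC(k)^*=\sC(-k)^T$. So for some $\lambda$,
\[
\begin{pmatrix}I(k)&\sC(-k)^T\\ \sC(k)&0\end{pmatrix}\begin{pmatrix}\phi_*\\ \lambda\end{pmatrix}=\begin{pmatrix}-\hat g(k)\\ \hat\varrho(k)\end{pmatrix}.
\]
Multiply by the adjugate matrix. Since $\hat g$ and $\hat\varrho$ are entire, $\cD\phi_*$ agrees with an entire function on a dense subset of $\mathbb R^3$. It then does so as a meromorphic function.
\end{proof}

The next lemma shows that $f$ does have poles. They correspond to evanescent light waves which keep pace with the bunch. Write $k=(k_\perp,s)$ with $k_\perp=(k_1,k_2)\in\mathbb R^2$ and $s\in\mathbb C$. Then $\omega=k\cdot v=k_\perp\cdot v$ is real and independent of $s$.

\begin{lemma}\label{lem:pole}
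There are nonempty open sets $\mathcal K,\mathcal V\subset\mathbb R^2$, with $0\notin\mathcal K$, and a closed disc $\Delta\subset\mathbb C$ with the following property. For all $k_\perp\in\mathcal K$ and $v\in\mathcal V$, the function $s\mapsto f(k,v)$ has a pole in $\Delta$. Moreover, $r(k,k\cdot v)\ne0$ for $s\in\partial\Delta$ and $\det A_1(k)\ne0$ for $s\in\Delta$.
\end{lemma}
\begin{proof}
Put $k=\epsilon\kappa$ and $\omega_0=\kappa\cdot v$. The determinant of $i\omega_0+\mathsf M(\kappa)$ is $-\omega_0^2(\kappa\cdot\kappa-\omega_0^2)^2$. Where it is nonzero, (R3) gives
\[
\epsilon f(\epsilon\kappa,v)\longrightarrow(i\omega_0+\mathsf M(\kappa))^{-1}q\,(v,0)\qquad(\epsilon\to0),
\]
locally uniformly in $\kappa$ and $v$. Direct substitution shows that the electric part of the limit is
\[
iq\,\frac{\omega_0v-\kappa}{\kappa\cdot\kappa-\omega_0^2}.
\]
For $\kappa_\perp=(1,0)$ and $v=(\frac35,0,0)$, its third component is $-iq\kappa_3/(\kappa_3^2+\frac{16}{25})$. The determinant does not vanish on the circle $|\kappa_3-\frac45i|=\frac12$, and the integral of this component around the circle is $\pi q\ne0$.

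The same two facts hold for $r$ and $f$ when $\epsilon$ is small and $(\kappa_\perp,v)$ is near the chosen point. Fix such an $\epsilon$, and let $\Delta$ be the disc bounded by the circle scaled by $\epsilon$. Finally, $A_1(0)=\mathrm{Id}$ by (R3), so $\det A_1\neq0$ there if $\epsilon$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Suppose that $\psi_0,\psi_1,\psi_2$ are conserved. The determinant $\cD$ is a polynomial in $(v_1,v_2)$ whose coefficients are trigonometric polynomials in $k$. It is not identically zero, because $I_0(k)$ is positive definite for small real $k$ and $\sC(k)$ generically has full row rank. Let $\cD_d$ be its nonzero homogeneous part of highest degree in $v$, and set
\[
\Theta(k)=\cD_d\big(k,(k_2,-k_1)\big).
\]
We claim that $\Theta\not\equiv0$. Otherwise, replacing $k$ by $k+2\pi(l_1,l_2,0)$ with integers $l_1,l_2$ shows that the polynomial $\cD_d(k,\cdot)$ vanishes on a translate of $2\pi\mathbb Z^2$. It would then vanish identically, for every $k$.

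We now make three choices. First, choose $k_\perp\in\mathcal K$ with $e^{i\ell k_1}\ne1$ and $\Theta(k_\perp,\cdot)\not\equiv0$. Then $\Theta(k_\perp,\cdot)$ has finitely many zeros in $\Delta$.

Second, at each of these zeros $r(k,\omega)$ is a polynomial in $e^{-i\tau\omega}$ with leading coefficient $\det A_1(k)\ne0$. So we can choose $\omega$ in the open set $\{k_\perp\cdot v:v\in\mathcal V\}$ such that $r(k,\omega)\ne0$ at all of them. By Lemma~\ref{lem:pole}, $r((k_\perp,\cdot),\omega)$ has finitely many zeros $s_1,\dots,s_m$ in $\Delta$. By the choice of $\omega$, $\Theta(k_\perp,s_i)\ne0$ for each $i$.

Third, let $v$ run along the line $k_\perp\cdot v=\omega$, which has direction $(k_2,-k_1)$ and meets $\mathcal V$ in a nonempty relatively open set. The points $s_i$ do not move. On this line, $\cD((k_\perp,s_i),v)$ is a polynomial with leading coefficient $\Theta(k_\perp,s_i)\ne0$. Choose $v\in\mathcal V$ on the line at which none of these $m$ polynomials vanishes.

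The only possible poles of $f((k_\perp,\cdot),v)$ in $\Delta$ are $s_1,\dots,s_m$. By Lemma~\ref{lem:entire}, none of them is a pole. This contradicts Lemma~\ref{lem:pole}.
\end{proof}

\section{Examples}\label{sec:ex}
\begin{example}[Two particles]
Let a cluster consist of two particles of equal mass with $u=\pm u_0$ and $u_0\ne0$. Then $T_Q=\gamma(u_0)-1>0$, so Scheme W is defined for small $\tau$. More generally, $T_Q>0$ as soon as two velocities in the cluster differ. Two particles per cluster can therefore suffice, while Theorem~\ref{thm:no} excludes regularity for isolated particles.
\end{example}

\begin{example}[Cold quiet start]
Place the particles of each species on a cubic lattice of spacing $h/8$, with equal weights. Every core contains a $3\times3\times3$ array of particles at distance at least $h/16$ from its boundary. No nonzero polynomial of degree at most two in each variable vanishes on such an array. By compactness, \eqref{rank} holds with one $\theta$ for all translates of the lattice and all sufficiently small perturbations of them. Scheme D thus applies to a beam of zero temperature moving at any velocity.
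\end{example}

Energy conservation alone controls a plasma at rest, but it does not prevent a drifting plasma from converting its drift energy into heat and radiation. With momentum conserved as well, the classical energy--momentum argument applies to the discrete solution. For $|V|<1$, let
\[
k_V(u)=\gamma(u)-V\cdot u-\sqrt{1-|V|^2}.
\]
This is a positive multiple of the kinetic energy per unit mass in the frame moving with velocity $V$. It vanishes only when the particle has velocity $V$.

\begin{corollary}[Drifting plasmas]\label{cor:drift}
Let $\beta=3\tau^2/h^2$ for Scheme W and $\beta=0$ for Scheme D. For every $|V|<1$ and after any number of steps,
\[
\sum_pm_pk_V(u_p)+(1-|V|-\beta)\,\cH_f\ \le\ \sum_pm_pk_V(u_p^0)+(1+|V|)\,\cH_f^0,
\]
where the superscript $0$ marks initial values.
\end{corollary}
\begin{proof}
In Fourier variables $\mu_a$ is multiplication by $\cos(k_ah/2)$. Hence $|V\cdot\sP(E,B)|\le|V|\,\|E\|\,\|B\|\le|V|\cH_f$. Also $\|\curl E\|^2\le12h^{-2}\|E\|^2$, so $0\le\cH-\cH^\tau\le3\tau^2h^{-2}\cH_f$. Apply these bounds to the conserved quantity $\cH^\tau-V\cdot\cP$ for Scheme W, and to $\cH-V\cdot\cP$ for Scheme D.
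\end{proof}

When $|V|+\beta<1$, the field energy and the thermal energy of a drifting plasma are thus bounded by a fixed multiple of their initial sum. The bound is nonlinear and does not require the Debye length to be resolved. For Scheme D it holds for all drift velocities at once, whereas the Galilean spectral method of \cite{Leh} is tuned to a prescribed drift.

\section{Conclusion}\label{sec:end}
The choice between energy and momentum in local PIC methods is forced if a scheme must be regular for every configuration of particles. It is not forced for a plasma which is locally warm, or for one which fills every cell. In these two cases a local minor of the discrete multiplier is invertible, and charge, energy and momentum are conserved exactly and locally.

We have proved solvability of each step, conservation, consistency and the bound of Corollary~\ref{cor:drift}. We have not proved convergence to the Vlasov--Maxwell system, and we report no numerical experiments. The conditions of Theorems~\ref{thm:W} and \ref{thm:D} can be checked at each step, but we have not shown that they persist for all time. Theorem~\ref{thm:no} concerns one-step schemes on a fixed periodic lattice, and leaves moving meshes open.

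\end{document}
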